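# Lossy Compression Near the Rate-Distortion Function with Constant-Time Random Access and Polynomial-Time Encoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lossy source codes that approach the Shannon limit polynomially fast, are encoded in polynomial time, and allow any reconstruction symbol to be recovered in constant time. For the i.i.d. Gaussian source and every $\delta>0$, the rate at block length $n$ is within $n^{-1/2+\delta}$ of the rate-distortion function, and each symbol is computed from a constant number of $O(\log n)$-bit words of the message. A converse shows that $\Omega(\log n)$ bits must be read, whatever the encoder. The construction also covers every finite-alphabet memoryless source. For the binary symmetric source it gives low-density generator matrix codes of logarithmic degree with a provably efficient encoder and the same gap. The Gaussian code is a block-diagonal sparse regression code with linear constraints on its indices. The main idea is to store every wire of a linear-size circuit for these constraints, and to recover the cost by making each wire carry other data.

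## I. Introduction

A useful lossy compression code must operate near the Shannon limit, be fast to encode, and be cheap to decode. Sparse regression codes (SPARCs) were proposed with these aims. Venkataramanan and Tatikonda [1] proved that minimum-distance encoding of a SPARC attains the Gaussian rate-distortion function $R^*(D)=\frac12\log(\sigma^2/D)$ at every distortion level. A greedy polynomial-time encoder comes within $O(\log\log n/\log n)$ of it [2]; see also [3].

In these codes, each reconstruction symbol depends on the whole message. When compressed data are consulted piecemeal, one wants instead to recover a symbol from a few memory reads. Cutting the source into independent blocks of $t$ message bits allows this, but the gap to the rate-distortion function then decays only polynomially in $t$. For many discrete sources, the best possible gap with $t$ bits read is $2^{-\Theta(t)}$ [4]. The codes attaining it come without an efficient encoder.

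We show that this exponential decay is attainable in polynomial time. The block length needed is as short as in the best published results for efficient codes with no restriction on access.

| Code | Bits read per symbol | Gap | Encoder |
|---|---|---|---|
| SPARC, minimum distance [1] | all | $o(1)$ | exhaustive |
| SPARC, greedy [2] | all | $\log\log n/\log n$ | polynomial |
| Large-kernel polar, discrete sources [5] | no logarithmic bound | $n^{-1/2+\delta}$ | polynomial |
| Random sparse codes, discrete sources [4] | $t$ | $2^{-\Theta(t)}$ | exhaustive |
| This paper | $O(\log n)$, in $O(1)$ words | $n^{-1/2+\delta}$ | polynomial |

Logarithms are to base 2 and rates are in bits. The source is $\mathbf S=(S_1,\dots,S_n)$, its reconstruction is $\hat{\mathbf S}$, and $|\mathbf x|^2=\|\mathbf x\|^2/n$. We write TV for total variation distance and $\oplus$ for addition over $\mathbb F_2$.

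### A. Codes with Constant-Time Access

A code consists of an encoder $g$ with values in $\{0,1\}^m$ and a decoder $h$. Its rate is $m/n$. It has *locality* $t$ if each coordinate of $h$ is a function of at most $t$ message bits, at positions fixed in advance.

We count operations on words of $\Theta(\log n)$ bits. Real arithmetic and the evaluation of a single-letter likelihood ratio have unit cost. As with a SPARC and its design matrix, the code is specified by read-only tables.

**Definition 1.** A sequence of codes is *efficient with constant-time access* if, for some constant $\kappa$:

1. each $\hat S_i$ is a function of at most $\kappa$ intervals of the message, each of at most $\kappa\log n$ bits, whose positions depend only on $i$ and $n$;
2. $\hat S_i$ is computed from these by $\kappa$ word operations and table lookups;
3. the tables have at most $n^\kappa$ entries, and the encoder uses at most $n^\kappa$ operations.

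Such codes have locality $O(\log n)$.

### B. Overview of our Approach

We split the source into sections of $\Theta(\log n)$ symbols and give each section a random codebook of polynomial size. Its rate exceeds the target by a constant, so the encoder has many acceptable indices in each section. Almost all of this freedom lies in one word of the index, which we call the *pilot*.

An outer linear code uses up the freedom by imposing constraints on the pilots. Each constraint should save one bit. The usual way to collect the saving is to store the message of the outer code, but recovering one pilot then requires reading much of that message.

We instead store the pilots themselves, together with the value of every gate of a circuit computing the constraints. To each gate value we add a word of earlier data, which is then not stored separately. That word can be recovered from the gate and its few inputs, so gates cost no space. The constrained bits are constants and are omitted, which yields the full saving.

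There must be enough earlier data to supply all the gates. The circuit therefore needs *linear* size, and constructing it is the main technical step.

### C. Related Work

Locality in source coding was studied by Makhdoumi et al. [6]. The closest work to ours is that of Mazumdar, Chandar and Wornell [4], who found the order $\log(1/\epsilon)$ of the optimal locality at gap $\epsilon$.

Low-density generator matrix (LDGM) codes approach the binary rate-distortion function under optimal encoding [7]. The published evidence for their message-passing encoders is numerical or heuristic [7], [8]. For channel coding, Pang, Mahdavifar and Pradhan [9] give sparse polar-based codes with efficient decoders, with gap bounds that decay as powers of $\log n$.

Korada and Urbanke [10] introduced polar codes for lossy compression. Large kernels give the gap $n^{-1/2+\delta}$ [5], [11], [12]. Lemma 5 below is a version of this known fact, which we prove in the uniform form that we need.

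Several other ingredients are borrowed.

- The encoder is analyzed by comparison with an ideal joint law, as in [10], [13].
- The linear-size hash functions are those of [14], [15], built on Spielman's codes [16]. Shrinking a problem geometrically to obtain linear size is also an idea of [16].
- Passing data from one block into the constraints of the next resembles the chaining of polar codes [17].
- Storing data in an encoder's unused freedom underlies bits-back coding [18], and related devices occur in succinct data structures [19].

Our contribution is the use of every gate as a carrier of data, and an outer code small enough to permit it.

Section II states the results. Section III sets up the construction and illustrates it with an example. Section IV proves the theorems, and Section V proves the main technical lemma.

## II. Main Results

For a distortion measure $d$, the probability of excess distortion of a code $\mathcal C_n$ is
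$$P_e(\mathcal C_n,D)=P\Big(\tfrac1n\sum_i d(S_i,\hat S_i)>D\Big).$$
Throughout, $0<\delta<1/2$.

### A. The Gaussian Source

**Theorem 1.** Let the source be i.i.d. $\mathcal N(0,\sigma^2)$ with squared-error distortion, and let $0<D<\sigma^2$. There is a sequence of efficient codes with constant-time access such that, for all large $n$, the rate is at most
$$R^*(D)+n^{-1/2+\delta},$$
and $P_e(\mathcal C_n,D)\le n^{-3}$.

Equivalently, for every $\delta'>0$, gap $\epsilon$ is attained with block length $\epsilon^{-2-\delta'}$, encoding time polynomial in $1/\epsilon$, and locality $O(\log(1/\epsilon))$. The next theorem, a Gaussian counterpart of the converses in [4], [20], shows that this locality has the best possible order.

**Theorem 2.** For the same source and distortion level, there is a constant $\kappa$ such that every code with locality $t\ge1$ and $P_e(\mathcal C_n,D)\le1/2$ has rate at least
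$$R^*(D)+2^{-\kappa t}-\kappa n^{-1/2}.$$

*Remark.* The constants in Theorem 1, including the degree of the polynomial running time, are large. The tables are shown to exist by averaging, and we do not analyze the cost of finding them. The gap is too large to determine a dispersion, so the question in [1] about the dispersion of SPARCs is not addressed here.

### B. General Memoryless Sources

Theorem 1 follows from a result on simulating a test channel. For a joint law $P_{XY}$, let $\imath(x;y)=\log\frac{dP_{XY}}{d(P_X\times P_Y)}(x,y)$, extended additively to sequences. Assume that for some $B\ge2$,
$$I:=\mathbb E\,\imath(X;Y)\ge 1/B,\qquad \mathbb E\,2^{\imath(X;Y)/B}\le B. \tag{1}$$

**Theorem 3.** Let the source be i.i.d. $P_X$, and assume (1). For all large $n$ there is an efficient code with constant-time access, with random tables and a randomized encoder, such that:

- the message has at most $nI+n^{1/2+\delta}$ bits;
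- the law of $(\mathbf S,\hat{\mathbf S})$, averaged over all randomness, is within TV distance $n^{-4}$ of $P_{XY}^n$.

The constant $\kappa$ and the threshold on $n$ depend only on $B$ and $\delta$.

**Corollary 1.** Theorem 1 holds, with $R(D)$ in place of $R^*(D)$, for every memoryless source with finite source and reconstruction alphabets and finite distortion measure, whenever $D$ exceeds the minimum distortion and $R(D)>0$.

**Corollary 2.** For the binary symmetric source with Hamming distortion and $0<D<1/2$, the codes of Corollary 1 can be taken linear, with each reconstruction bit the sum of $O(\log n)$ message bits.

## III. Inadequacy of Direct Concatenation

### A. First Steps of the Proof

Assume (1). Since $\mathbb E\,2^{-\imath(X;Y)}\le1$, both tails of $\imath(X;Y)$ are exponential, with constants depending only on $B$. Also $I\le B\log B$.

For an integer $p\ge2$ and a constant $C$, both fixed later, put
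$$w=\lceil C\log n\rceil,\qquad k=pw,\qquad \ell=\lfloor(p-\tfrac12)w/I\rfloor .$$
A *word* is an element of $\mathbb F_2^w$, and a *section* is a run of $\ell$ source symbols.

Each section has its own independent codebook $A=(A(j))_{j\in\mathbb F_2^k}$. Its codewords are pairwise independent, each with law $P_Y^\ell$. An index $j$ consists of $p$ words. The first is its *pilot*, and the others are its *payload words*.

In the Gaussian case we take the entries to be i.i.d. $\mathcal N(0,\sigma^2-D)$. The reconstruction is then $\mathbf A\beta$, where $\mathbf A$ is block-diagonal with $2^k=n^{O(1)}$ columns per section, and $\beta$ selects one column from each.

Define the *ideal law* of a section as follows. Draw $A$, draw $J$ uniformly and independently, and draw $\mathbf X$ from $P_{X|Y}^\ell(\cdot\mid A(J))$. Write $\omega=(A,\mathbf X)$, and let $V$ be the pilot of $J$. Then $(\mathbf X,A(J))$ has law $P_{XY}^\ell$. The posterior of $J$ given $\omega$ is proportional to $L_j:=2^{\imath(\mathbf X;A(j))}$, so it is computable in polynomial time.

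**Lemma 1.** If $C$ is large enough in terms of $p$ and $B$, then for large $n$:

(a) the ideal law of $\omega$ is within TV distance $n^{-8}$ of $P_A\times P_X^\ell$;

(b) $H(V\mid\omega)\ge k-\ell I-n^{-8}$.

*Proof.* Since $\ell\le pBw$, Bernstein's inequality gives
$$\eta:=P\big(|\imath(\mathbf X;A(J))-\ell I|>w/4\big)\le2e^{-cw},\qquad c=c(p,B)>0 .$$

(a) Relative to $P_A\times P_X^\ell$, the ideal law has density $\Xi=2^{-k}\sum_jL_j$. Under the product law and given $\mathbf X$, the $L_j$ are pairwise independent with mean one. Put $L_j'=L_j\mathbf 1\{L_j\le2^{\ell I+w/4}\}$. Then $\mathbb E(L_j-L_j')\le\eta$, and the conditional variance of $2^{-k}\sum_jL_j'$ is at most $2^{\ell I+w/4-k}\le2^{-w/4}$. Hence $\mathbb E|\Xi-1|\le2\eta+2^{-w/8}$.

(b) Under the ideal law, $\mathbb E\log\Xi$ is a relative entropy, so
$$I(J;\mathbf X\mid A)=\ell I-\mathbb E\log\Xi\le\ell I.$$
Given $(V,\omega)$, guess that $J$ is the unique index with pilot $V$ and $L_j\ge2^{\ell I-w/4}$. The true index passes this test with probability at least $1-\eta$. Any other codeword is independent of $\mathbf X$, so it passes with probability at most $2^{-\ell I+w/4}$.

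There are $2^{k-w}$ candidates, and $k-w-\ell I\le I-w/2$. The guess therefore fails with probability at most $\eta+2^{I-w/4}$. For large $C$, Fano's inequality gives $H(J\mid V,\omega)\le n^{-8}$. Finally,
$$H(V\mid\omega)=k-I(J;\mathbf X\mid A)-H(J\mid V,\omega).\qquad\blacksquare$$

### B. Constraining the Pilots

Storing $J$ costs $k$ bits rather than $\ell I$. By Lemma 1(b), the excess is accounted for by the conditional entropy of the pilot. We recover it by imposing nearly that many linear constraints.

A *binary source* is a pair $(U,\omega)$ with $U\in\mathbb F_2$ and arbitrary side information $\omega$. Let $(U^N,\omega^N)$ denote $N$ independent copies.

**Definition 2.** A *sampling code* of length $N$ consists of a matrix $\Phi\in\mathbb F_2^{F\times N}$ and a randomized algorithm. The algorithm receives the posteriors $P(U_i=1\mid\omega_i)$ and a vector $z\in\mathbb F_2^F$, and outputs $u\in\mathbb F_2^N$.

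The *error* of the code is the TV distance between $(\omega^N,z,u)$, with $z$ uniform and independent of $\omega^N$, and $(\omega^N,\Phi U^N,U^N)$. Its *deficiency* is $NH(U\mid\omega)-F$.

A small error implies that $\Phi u=z$ with high probability. For $z$ known to the decoder, one could then describe $u$ by its coordinates in the solution space. However, a bit of $u$ may depend on many of these coordinates, so direct concatenation gives no useful bound on locality.

We use the structure of $\Phi$ instead. A *circuit graph* is a directed acyclic graph whose nodes are *inputs* and *gates*. A *labeling* assigns to each gate an $\mathbb F_2$-linear function of its in-neighbors.

**Lemma 2.** For each $\alpha\in(0,1)$ there are integer constants $K\ge2$ and $C_0$, and integers $N_0=n^{o(1)}$, such that the following holds for large $n$.

For each $N=N_0K^s\le n$ there is a circuit graph with $N$ inputs, at most $C_0N$ gates, and in-degree at most $C_0$. For every binary source, this graph has a labeling and a set of *frozen* gates whose values are the coordinates of $\Phi u$ for a sampling code with
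$$\text{error}\le n^{-6},\qquad\text{deficiency}\le n^{1/2+11\alpha},\qquad\text{running time }n^{O(1)}.$$

The proof is in Section V. The graph does not depend on the source, which will let us handle the $w$ bits of a word together.

### C. A Stylized Example

Suppose the encoder can choose bits $v_1,\dots,v_4$ to have any prescribed parity. Suppose also that three earlier bits $\pi_1,\pi_2,\pi_3$ must be stored. Store the four $v_i$, together with
$$s_1=v_1\oplus v_2\oplus\pi_1,\qquad s_2=v_3\oplus v_4\oplus\pi_2 .$$
Choose the parity so that $s_1\oplus s_2\oplus\pi_3=0$. Six stored bits now represent seven, and each of the seven is a sum of at most three stored bits.

For a parity of $N$ bits, a binary tree of gates carrying $N-1$ earlier bits again saves one bit, with at most three reads. Simply omitting one $v_i$ would require $N-1$ reads to recover it.

## IV. Proofs of Main Results

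### A. Proof of Theorem 3

Apply Lemma 2 with $\alpha=\delta/12$. Put $p=C_0K+1$, and then choose $C$ as in Lemma 1.

*Frames.* Let $\nu=\lceil n/(\ell N_0)\rceil$. The encoder pads the source with fewer than $\ell N_0=n^{o(1)}$ independent samples from $P_X$, making $\nu N_0$ sections.

Write $\nu=\sum_{s=0}^{s^*}a_sK^s$ with every $a_s\in\{1,\dots,K\}$; every positive integer has such an expansion. Group the sections into *frames*, with $a_s$ frames of size $N_0K^s$, in increasing order of size. There are $O(\log n)$ frames. Their sizes satisfy $N_1=N_0$ and $N_f\le KN_{f-1}$ for $f\ge2$.

*Code construction.* For each $f\ge2$, take the graph of Lemma 2 with $N_f$ inputs. For $j=1,\dots,w$, apply that lemma to the binary source
$$\big(V_j,\ (\omega,V_1,\dots,V_{j-1})\big)$$
under the ideal law, where $V_j$ is the $j$th bit of the pilot. This gives a labeling, a frozen set $\mathcal F_{f,j}$, and a matrix $\Phi_{f,j}$. By the chain rule and Lemma 1(b),
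$$F_f:=\sum_{j=1}^w|\mathcal F_{f,j}|\ \ge\ N_f(k-\ell I-n^{-8})-wn^{1/2+11\alpha}. \tag{2}$$

Let every node hold a word, with the $j$th labeling acting on the $j$th bit. A gate $e$ then computes a linear function $\varphi_e$ of at most $C_0$ words, by bitwise AND with fixed masks followed by XOR.

Frame $f$ has at most $C_0N_f\le(p-1)N_{f-1}$ gates. We can therefore assign to each gate $e$ a distinct payload word $\pi_e$ of frame $f-1$. The assignment is fixed in advance. Define words $s_v$ at all nodes by
$$s_v=\text{the pilot of section }v\quad(v\text{ an input}),\qquad s_e=\varphi_e(s)\oplus\pi_e\quad(e\text{ a gate}). \tag{3}$$

The tables contain independent uniform vectors $r_{f,j}\in\mathbb F_2^{\mathcal F_{f,j}}$. The encoder must arrange that bit $j$ of $s_e$ equals $r_{f,j}(e)$ for every $e\in\mathcal F_{f,j}$. By linearity of (3), this requirement reads
$$\Phi_{f,j}\,v_{f,j}=z_{f,j}:=r_{f,j}\oplus o_{f,j}. \tag{4}$$
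Here $v_{f,j}$ lists the $j$th bits of the pilots in frame $f$. The vector $o_{f,j}$ depends only on the payload words of frame $f-1$.

*Encoding.* In frame 1, sample each index from its posterior. Then treat frames $f=2,3,\dots$ in order.

1. For $j=1,\dots,w$, run the $j$th sampling code with input $z_{f,j}$ to obtain $v_{f,j}$.
2. Sample the rest of each index from its posterior given $\omega$ and the pilot.

All posteriors are found by enumerating $2^k$ indices, so the time is polynomial. If a posterior is undefined or (4) fails, output an arbitrary message.

Otherwise the message lists, in a fixed order, all pilots, all unassigned payload words, and all gate words $s_e$ with their frozen bits deleted.

*Rate.* Each gate adds one word to the message and removes one payload word. The message length is therefore $\nu N_0k-\sum_{f\ge2}F_f$. By (2), this is at most
$$\nu N_0\ell I+N_0k+1+O(w\log n)\,n^{1/2+11\alpha}\ \le\ nI+n^{1/2+\delta}.$$

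*Decoding.* To recover a symbol, the decoder needs the index of its section. The pilot and the unassigned payload words are read directly. An assigned payload word is recovered as
$$\pi_e=s_e\oplus\varphi_e(s).$$
This involves at most $C_0+1$ words $s_v$, none of which is a payload word, so there is no recursion.

Each $s_v$ occupies one interval of at most $w$ message bits. Its frozen bits are restored from the tables, using one lookup indexed by the frozen mask and the stored bits. A final lookup in the codebook gives the symbol. In all, at most $p(C_0+1)$ intervals are read and $O(1)$ operations are used.

*Error analysis.* The vector $r_{f,j}$ is independent of the source, the codebooks, and everything generated before its use. Hence $z_{f,j}$ is uniform and independent of all of these.

First replace the actual law of each $\omega$ by its ideal law. By Lemma 1(a), this costs at most $n\cdot n^{-8}$ in TV distance. Now suppose that the first $j-1$ pilot bits in a frame have their ideal joint law with the $\omega$'s. They then form the correct side information for the $j$th sampling code, whose use costs at most $n^{-6}$. Sampling the rest of the index is exact.

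By the triangle inequality, the whole process is within
$$n^{-7}+O(w\log n)\,n^{-6}\le n^{-4}$$
of one in which (4) holds and the sections are independent with the ideal law. In that process the decoder recovers every index, and $(\mathbf S,\hat{\mathbf S})$ has law $P_{XY}^n$. $\blacksquare$

### B. Proofs of Theorem 1 and the Corollaries

Put $D_n=D-n^{-1/2+\delta/2}$. In the Gaussian case, let $Y\sim\mathcal N(0,\sigma^2-D_n)$, and let $X$ be $Y$ plus independent $\mathcal N(0,D_n)$ noise. Then $I=R^*(D_n)$ and
$$2^{\imath(X;Y)}\le2^Ie^{X^2/(2\sigma^2)}.$$
Thus (1) holds with one $B$ for all large $n$.

Apply Theorem 3 with $\delta/2$. The rate is $R^*(D)+O(n^{-1/2+\delta/2})$. Under $P_{XY}^n$, Bernstein's inequality bounds the probability of excess distortion by $e^{-cn^\delta}$. The average of $P_e$ is therefore at most $n^{-4}+e^{-cn^\delta}\le n^{-3}$. Fix tables, padding symbols and encoder randomness that do at least as well as the average. This proves Theorem 1.

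For Corollary 1, use an optimal test channel at $D_n$. Condition (1) holds uniformly because $I\ge R(D)>0$ and $\imath(x;y)\le\log(1/P_X(x))$. The convex function $R$ is Lipschitz near $D$, and the same argument applies.

For Corollary 2, take $A(j)=Gj\oplus g_0$, with $G$ and $g_0$ uniform. These codewords are pairwise independent and uniform. Every decoding step is now affine over $\mathbb F_2$. Its constant term can be removed by adding it to the source before encoding, since the source is uniform. $\blacksquare$

### C. Proof of Theorem 2

Write $R=R^*(D)$. We may assume that the encoder is deterministic and, by increasing $\kappa$, that $n$ is large.

Let $P$ be the law of $(\mu,\mathbf S)$ with $\mu=g(\mathbf S)$. Under a second law $P'$, let $\mu$ be uniform on $\{0,1\}^m$, and let $\mathbf S$ be $h(\mu)$ plus i.i.d. $\mathcal N(0,D)$ noise. Define
$$\mathcal G=\Big\{g(\mathbf S)=\mu,\ \ |\mathbf S-h(\mu)|^2\le D,\ \ \big||\mathbf S|^2-\sigma^2\big|\le4\sigma^2/\sqrt n\Big\}.$$
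Chebyshev's inequality and a comparison of densities give
$$\tfrac14\le P(\mathcal G)\le2^{m-nR}e^{2\sqrt n}P'(\mathcal G). \tag{5}$$
In particular, $m\ge nR-O(\sqrt n)\ge nR/2$. This settles the case $t>\log n$, so assume $t\le\log n$.

Let $\mathcal N_j$ be the set of outputs that read bit $j$. At least $m/2$ bits have $|\mathcal N_j|\le4t/R$. Greedy coloring partitions these bits into at most $\chi=\lfloor4t^2/R\rfloor+1$ classes, within each of which the sets $\mathcal N_j$ are disjoint. Discard the classes with fewer than $m/(4\chi)$ bits. At least $m/4$ bits remain.

Put $e_j(\mu)=\sum_{i\in\mathcal N_j}h_i(\mu)^2$. On $\mathcal G$ we have $|h(\mu)|^2\le6\sigma^2$, so $\sum_je_j\le6\sigma^2nt$. Hence some remaining class $\mathcal J$ satisfies
$$\sum_{j\in\mathcal J}e_j(\mu)\le\tau|\mathcal J|,\qquad\tau=48\sigma^2t/R. \tag{6}$$

Fix a class $\mathcal J$ and condition on the bits outside it. For $j\in\mathcal J$, the value of $e_j$ now depends only on bit $j$. Call $j$ *tame* if both possible values are at most $8\tau$.

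*Case 1: at least half of $\mathcal J$ is tame.* Under $P'$, the bits of $\mathcal J$ pass through independent binary-input Gaussian channels. The two signals of a tame bit are at squared distance at most $32\tau$, so its optimal error probability is at least $2^{-\kappa_1t}$. Thus $g(\mathbf S)=\mu$ has probability at most $(1-2^{-\kappa_1t})^{|\mathcal J|/2}$.

*Case 2: more than half is not tame.* Each such bit gives $e_j>8\tau$ with probability at least $1/2$, independently. For (6) to hold, at most $|\mathcal J|/8$ of them may do so. By Hoeffding's inequality, this has probability at most $e^{-|\mathcal J|/32}$.

Summing over the classes gives
$$P'(\mathcal G)\le\chi\exp\big(-2^{-\kappa_2t}m/(4\chi)\big).$$
Substitution in (5) proves the theorem. $\blacksquare$

## V. Proof of Lemma 2

We use two kinds of recursive step. The first halves the number of wires at linear cost. The second is a polarization step, applied only once the wires are few enough for its logarithmic depth to be affordable.

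We need three standard estimates.

**Fact 1.** For $m$ copies of a binary source, put $H=H(U\mid\omega)$ and $\beta=-\log P(U^m\mid\omega^m)$. Let $G:\mathbb F_2^m\to\mathbb F_2^a$ be an independent random linear map with $P(Gv=0)\le2^{-a}$ for all $v\ne0$. Let $b$ be real.

(a) $P(|\beta-mH|>t)\le2e^{-ct^2/m}$ for $0\le t\le m$, with $c>0$ absolute.

(b) Averaged over $G$, the TV distance between $(\omega^m,GU^m)$ and $(\omega^m,\text{uniform})$ is at most $P(\beta<b)+2^{(a-b)/2}$.

(c) Averaged over $G$, the optimal error in recovering $U^m$ from $(\omega^m,GU^m)$ is at most $P(\beta>b)+2^{b-a}$.

Part (a) is Bernstein's inequality, since $P(-\log P(U\mid\omega)>x)\le2^{1-x}$. Part (b) is the leftover hash lemma, applied to the atoms of mass at most $2^{-b}$. Part (c) is a union bound over the atoms of mass at least $2^{-b}$.

### A. One Recursive Step

A *step* of size $m$ is a pair of linear maps, giving $T\in\mathbb F_2^a$ and $W\in\mathbb F_2^{a'}$ as functions of $U^m$. Its *children* are the binary sources
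$$\big(W_j,\ (\omega^m,T,W_1,\dots,W_{j-1})\big),\qquad1\le j\le a'.$$
Let $\varepsilon$ be the TV distance between $(\omega^m,T)$ and $(\omega^m,\text{uniform})$. Let $\rho=H(U^m\mid\omega^m,T,W)$.

**Lemma 3.** Suppose the children have sampling codes of length $N/m$, with errors $\varepsilon_j$ and deficiencies $\Delta_j$. Then the source has a sampling code of length $N$ with
$$\text{error}\le\frac Nm\varepsilon+\sum_j\varepsilon_j,\qquad\text{deficiency}\le\frac Nm\rho+\sum_j\Delta_j .$$
Its running time exceeds the total for the children by at most $N2^m m^{O(1)}$.

*Proof.* Divide the inputs into groups of $m$. The rows of $\Phi$ are the bits of $T$ in every group, followed by the constraints of the children.

The algorithm sets the $T$'s from $z$. It then runs the children in order, obtaining $W_j$ in every group at stage $j$. Finally it samples each group from its posterior given $(\omega^m,T,W)$. All posteriors are found by enumerating $\mathbb F_2^m$.

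Setting the $T$'s costs at most $(N/m)\varepsilon$ in TV distance. Under the true law, everything generated before stage $j$ is a function of the side information of child $j$. That stage therefore adds at most $\varepsilon_j$. The final sampling is exact.

The deficiency bound follows from the chain rule:
$$mH(U\mid\omega)\le a+\sum_jH(W_j\mid\omega^m,T,W_1,\dots,W_{j-1})+\rho.\qquad\blacksquare$$

### B. Two Kinds of Step

**Lemma 4.** There are an absolute integer $C_1$, an even $\Lambda=O(\log n)$, and a circuit graph with $\Lambda$ inputs, at most $C_1\Lambda$ gates, and in-degree at most $C_1$, with the following property. For every binary source, some labeling computes a step with
$$m=\Lambda,\qquad a'=\Lambda/2,\qquad\varepsilon\le n^{-9},\qquad\rho\le n^{-9}.$$
The gates that output $W$ are the same for every source.

*Proof.* We recall the hash family of [14], [15]. Spielman [16] constructed binary linear codes of dimension $\Lambda$, length $O(\Lambda)$ and relative distance at least a constant $\delta_0>0$, encoded by $O(\Lambda)$ two-input XOR gates.

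Form $\Lambda$ tuples, each of $q$ randomly chosen codeword positions. The probability that some nonzero codeword vanishes on at least half of the tuples is at most $4^\Lambda(1-\delta_0)^{q\Lambda/2}$. For a large constant $q$, this is below one. We obtain a linear map $E:\mathbb F_2^\Lambda\to(\mathbb F_2^q)^\Lambda$ under which every nonzero vector has more than $\Lambda/2$ nonzero blocks.

Put
$$G=E^{\mathsf T}\operatorname{diag}(R_1,\dots,R_\Lambda)E,$$
with independent uniform $q\times q$ matrices $R_i$. For nonzero $x$ and $y$, some block is nonzero in both $Ex$ and $Ey$, so $y^{\mathsf T}Gx$ is uniform. Hence $Gx$ is uniform for every $x\ne0$.

Reversing a circuit for $E$ gives a linear-size circuit for $E^{\mathsf T}$. Thus $G$ is computed on a fixed graph of linear size and bounded in-degree, and only its labeling is random. Add a separate gate for each output.

Take independent copies $G',G''$ of $G$. Let $T$ be the first $a=\max\{0,\lfloor\Lambda H-\Lambda/4\rfloor\}$ bits of $G'U^\Lambda$. Let $W$ be the first $\Lambda/2$ bits of $G''U^\Lambda$.

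If $a=0$, then $\varepsilon=0$. Otherwise apply Fact 1(b) with $b=\Lambda H-\Lambda/8$. Apply Fact 1(c) to $(T,W)$ with $b=\Lambda H+\Lambda/8$. The expected sum of $\varepsilon$ and the recovery error is at most
$$4e^{-c\Lambda/64}+2^{-\Lambda/16}+2^{1-\Lambda/8}.$$
This is at most $n^{-10}$ for a suitable $\Lambda=O(\log n)$. Fix a labeling attaining the bound, and use Fano's inequality for $\rho$. $\blacksquare$

For a binary source with posterior $x=P(U=1\mid\omega)$, define
$$Z=\mathbb E\,2\sqrt{x(1-x)},\qquad\Theta=\mathbb E|2x-1|,\qquad\psi=\min\{Z,\Theta\}^\alpha .$$

**Lemma 5.** For each $\alpha\in(0,1)$ there is $K\ge2$ with the following property. Every binary source has a step with $m=a'=K$, $a=0$, and $W$ an invertible function of $U^K$, whose children satisfy
$$\sum_{j=1}^K\psi_j\le K^{1/2+2\alpha}\psi .$$

The proof is in the Appendix. Such a step has $\varepsilon=\rho=0$, and it is computed by $K$ gates of in-degree $K$.

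### C. Completing the Proof

Put $r=\lceil\log\log n\rceil$ and $N_0=\Lambda^r=n^{o(1)}$. Apply Lemma 4 for $r$ levels. This leaves $(\Lambda/2)^r$ sources, each of length $K^s$. Apply Lemma 5 to these for $s$ further levels.

Each resulting *leaf* has length one and corresponds to a gate. If $\Theta\le n^{-8}$, freeze the leaf and output $u=z$. This has error at most $n^{-8}$ and deficiency at most zero. Otherwise sample the leaf from its posterior. This has error zero and deficiency $H(U\mid\omega)\le Z$. Combine the codes using Lemma 3.

*Size.* The wiring does not depend on the source. For $0\le i<r$, level $i$ acts on $N2^{-i}$ wires and uses at most $C_1N2^{-i}$ gates. Each of the remaining $s\le\log n$ levels uses $N2^{-r}\le N/\log n$ gates. We may therefore take $C_0=\max\{2C_1+1,K\}$.

*Error and time.* There are at most $n$ groups in the first $r$ levels, and at most $n$ leaves. The error is at most $n^{-8}+n^{-7}\le n^{-6}$. The running time is polynomial because $2^\Lambda=n^{O(1)}$.

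*Deficiency.* By Lemma 5, the sum of $\psi$ over all leaves is at most
$$N_0K^{s(1/2+2\alpha)}\le N_0n^{1/2+2\alpha}.$$
So at most $N_0n^{1/2+10\alpha}$ leaves have $\min\{Z,\Theta\}>n^{-8}$, and each contributes at most one to the deficiency. Every other leaf contributes at most $n^{-8}$. The first $r$ levels contribute at most $n^{-8}$ in total. The sum is at most $n^{1/2+11\alpha}$ for large $n$. $\blacksquare$

## Appendix: Proof of Lemma 5

Let $W=GU^K$, where $G$ is a uniformly random invertible matrix with rows $g_1,\dots,g_K$. It suffices to bound $\mathbb E\sum_j\psi_j$. Write $|v|$ for Hamming weight, and $P$ for the conditional law given $\omega^K$.

*Case 1: $\min\{Z,\Theta\}\le1/K$.* We have
$$Z_j=2\,\mathbb E\sum_{y\in\mathbb F_2^{j-1}}\sqrt{P(W_{\le j}=(y,0))\,P(W_{\le j}=(y,1))}.$$
Subadditivity of the square root gives
$$Z_j\le\sum_{v:\ g_1v=\dots=g_{j-1}v=0,\ g_jv=1}\mathbb E\sum_u\sqrt{P(u)P(u\oplus v)}=\sum_{v:\ g_1v=\dots=g_{j-1}v=0,\ g_jv=1}Z^{|v|}.$$
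Similarly,
$$\Theta_j=\mathbb E\sum_y\big|P(W_{\le j}=(y,0))-P(W_{\le j}=(y,1))\big|.$$
Expanding the difference in characters and using the triangle inequality gives
$$\Theta_j\le\sum_{v\in g_j+\operatorname{span}(g_1,\dots,g_{j-1})}\Theta^{|v|}.$$

A fixed nonzero $v$ occurs in the bound for $Z_j$ with probability at most $2^{1-j}$. It occurs in the bound for $\Theta_j$ with probability at most $2^{j-K}$. Also $(1+x)^K-1\le2Kx$ for $0\le x\le1/K$. Therefore
$$\mathbb EZ_j\le2^{2-j}KZ\quad\text{if }Z\le1/K,\qquad\mathbb E\Theta_j\le2^{j+1-K}K\Theta\quad\text{if }\Theta\le1/K .$$
Use the bound for the smaller of $Z$ and $\Theta$. Jensen's inequality and a geometric sum give $\mathbb E\sum_j\psi_j\le C_\alpha K^\alpha\psi$, which suffices for large $K$.

*Case 2: $\min\{Z,\Theta\}>1/K$.* Here $\psi\ge K^{-\alpha}$. Put $t=K^{(1+\alpha)/2}$. The first $a$ rows of $G$ satisfy the hypothesis of Fact 1.

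If $j\le KH-2t$, apply Fact 1(b) with $a=j$ and $b=KH-t$. Since $\Theta_j$ is at most twice the TV distance there,
$$\mathbb E\Theta_j\le2\big(2e^{-cK^\alpha}+2^{-t/2}\big).$$

If $j-1\ge KH+2t$, apply Fact 1(c) with $a=j-1$ and $b=KH+t$. The parameter $Z_j$ is at most twice the square root of the optimal error in guessing $W_j$, so
$$\mathbb EZ_j\le2\big(2e^{-cK^\alpha}+2^{-t}\big)^{1/2}.$$

For large $K$, these two ranges together contribute at most one to $\mathbb E\sum_j\psi_j$, uniformly in the source. At most $4t+2$ indices remain, and each contributes at most one. Hence
$$\mathbb E\sum_j\psi_j\le4t+3\le K^{1/2+\alpha}\le K^{1/2+2\alpha}\psi.\qquad\blacksquare$$

## References

[1] R. Venkataramanan and S. Tatikonda, "The rate-distortion function and excess-distortion exponent of sparse regression codes with optimal encoding," arXiv:1401.5272.

[2] R. Venkataramanan, T. Sarkar and S. Tatikonda, "Lossy compression via sparse linear regression: Computationally efficient encoding and decoding," arXiv:1212.1707.

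[3] G. Reeves and R. Venkataramanan, "Lossy compression via sparse regression codes: Generalized construction and finite-length bounds," arXiv:2608.14494.

[4] A. Mazumdar, V. Chandar and G. W. Wornell, "Local recovery in data compression for general sources," *Proc. ISIT*, 2015.

[5] H.-P. Wang, *Complexity and Second Moment of the Mathematical Theory of Communication*, Ph.D. thesis, arXiv:2107.06420.

[6] A. Makhdoumi, S.-L. Huang, M. Médard and Y. Polyanskiy, "On locally decodable source coding," arXiv:1308.5239.

[7] M. J. Wainwright, E. Maneva and E. Martinian, "Lossy source compression using low-density generator matrix codes: Analysis and algorithms," *IEEE Trans. Inf. Theory*, 2010.

[8] V. Aref, N. Macris and M. Vuffray, "Approaching the rate-distortion limit with spatial coupling, belief propagation, and decimation," *IEEE Trans. Inf. Theory*, 2015.

[9] J. C.-J. Pang, H. Mahdavifar and S. S. Pradhan, "Capacity-achieving polar-based LDGM codes," arXiv:2012.13977.

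[10] S. B. Korada and R. Urbanke, "Polar codes are optimal for lossy source coding," arXiv:0903.0307.

[11] V. Guruswami, A. Riazanov and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," *Proc. STOC*, 2020.

[12] H.-P. Wang and I. Duursma, "Polar codes' simplicity, random codes' durability," *IEEE Trans. Inf. Theory*, 2021.

[13] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, 2016.

[14] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, "Cryptography with constant computational overhead," *Proc. STOC*, 2008.

[15] E. Druk and Y. Ishai, "Linear-time encodable codes meeting the Gilbert–Varshamov bound and their cryptographic applications," *Proc. ITCS*, 2014.

[16] D. A. Spielman, "Linear-time encodable and decodable error-correcting codes," *IEEE Trans. Inf. Theory*, 1996.

[17] S. H. Hassani and R. Urbanke, "Universal polar codes," *Proc. ISIT*, 2014.

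[18] B. J. Frey and G. E. Hinton, "Efficient stochastic source coding and an application to a Bayesian network source model," *The Computer Journal*, 1997.

[19] Y. Hu, J. Liang, H. Yu, J. Zhang and R. Zhou, "Optimal static dictionary with worst-case constant query time," *Proc. STOC*, 2025.

[20] S. Kudekar and R. Urbanke, "Lower bounds on the rate-distortion function of individual LDGM codes," *Proc. Int. Symp. Turbo Codes*, 2008.
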